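\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,indentfirst}

\newcommand{\setZ}{\mathbb Z}
\newcommand{\setQ}{\mathbb Q}
\newcommand{\setR}{\mathbb R}
\newcommand{\setC}{\mathbb C}
\newcommand{\CH}{\setC\mathcal{H}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\ga}{\gamma}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{others}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Closing complex-hyperbolic cusps]{Complex-hyperbolic cusps, the sharp constant for closing them, and applications to toroidal compactifications}
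\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a cusp of a complex-hyperbolic manifold of dimension $n\geq2$ and holomorphic sectional curvature $-1$ can be closed with a Riemannian metric of nonpositive curvature if and only if its meridian is longer than $32\pi/9$. Consequently, every cover of a smooth toroidal compactification which is branched to order at least six along the whole boundary, and nowhere else, is nonpositively curved. For arithmetic lattices order five is enough. We also show that no smooth toroidal compactification is homotopy equivalent to a compact K\"ahler manifold of nonpositive sectional curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CH^{n}$, $n\geq2$, be the complex hyperbolic space of holomorphic sectional curvature $-1$, and let $\Gamma\leq\PU(1,n)$ be a nonuniform torsion-free lattice. The manifold $M=\CH^{n}/\Gamma$ has finite volume and finitely many cusps. If the parabolic elements of $\Gamma$ are unipotent, each cusp can be filled in with an abelian variety of negative normal bundle. The result is a smooth projective variety $\oM$, the \emph{toroidal compactification} of $M$; see \cite{AMRT} for arithmetic lattices and \cite{HS,Mok} in general. We write $\Sigma=\oM\setminus M$ for its boundary.

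A point $x$ at infinity determines a Heisenberg group of unipotent isometries, whose center consists of the \emph{vertical translations} at $x$. When $x$ is a parabolic fixed point of $\Gamma$, the vertical translations at $x$ that belong to $\Gamma$ form an infinite cyclic group. We call a generator of this group a \emph{meridian}. In $\oM$ it is represented by a small loop around $\Sigma$. A \emph{system of cusp neighborhoods} is a choice of open horoball quotients $A_{1},\dots,A_{k}$, one for each cusp, whose closures are embedded and pairwise disjoint. The orbits of the vertical translations foliate $\partial A_{i}$ by circles of equal length. This \emph{meridian length} $\ell(A_{i})$ is called the depth in \cite{BT}.

Hummel and Schroeder \cite{HS} discovered that, when the meridians are long enough, $\oM$ has a Riemannian metric of nonpositive curvature. Their metric is negatively curved away from $\Sigma$; see also \cite[\S2]{Py}. Building on this, Di Cerbo \cite[Theorem A]{DiC} proved the following for $n=2$. Every $\Gamma$ contains a finite set $\mathcal{F}'$ of parabolic elements such that the normal subgroups avoiding $\mathcal{F}'$ have compactifications with ample canonical bundle, which carry Riemannian metrics of nonpositive curvature but no such K\"ahler metric. The set $\mathcal{F}'$ is not specified there.

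The algebraic part of this statement is now well understood. Effective ampleness criteria are given in \cite{DD,BT,DS}, and Memariansorkhabi and Yeung \cite{MY} show that, for neat $\Gamma$, the canonical bundle is always ample when $n\geq4$. On the K\"ahler side, Sarem \cite{Sarem} has excluded metrics of nonpositive sectional curvature on the complex manifold $\oM$ in every dimension. The Riemannian part does need a hypothesis in every dimension, since $\oM$ may contain rational curves \cite{MY}. To our knowledge the literature has no sharp form of it comparable with the $2\pi$ theorem of Gromov and Thurston for real hyperbolic cusps \cite{BlH}. We provide one here, and use it to prove the following.

\begin{main}\label{A}
Let $\Gamma\leq\PU(1,n)$, $n\geq2$, be a nonuniform torsion-free lattice. Choose a meridian $\ga_{i}$ for each cusp and set
\[
\mathcal{F}'=\{\ga_{i}^{\,j}\ :\ 1\leq i\leq k,\ 1\leq j\leq5\}.
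\]
Let $\Gamma'\lhd\Gamma$ be a normal subgroup of finite index, with unipotent parabolic elements, such that $\mathcal{F}'\cap\Gamma'$ is empty. Then $\overline{\CH^{n}/\Gamma'}$ has the following properties.
\begin{enumerate}
\item It admits a Riemannian metric of nonpositive sectional curvature, whose sectional curvature is negative away from the boundary.
\item Its canonical bundle is ample.
\item It is not homotopy equivalent to any compact K\"ahler manifold of nonpositive sectional curvature.
\end{enumerate}
If $\Gamma$ is arithmetic and its parabolic elements are unipotent, the exponents $1\leq j\leq4$ suffice.
\end{main}

The unipotence assumption on $\Gamma'$ serves to make the compactification smooth. It is inherited from $\Gamma$ when $\Gamma$ satisfies it, and otherwise it is ensured by avoiding a further finite set \cite{Hummel}. Part (2) is included for completeness and follows from \cite{BT}. Part (3) holds for every smooth toroidal compactification, see Theorem \ref{C}. Part (1) comes from our main result.

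\begin{main}\label{B}
Let $M$ be a finite-volume complex-hyperbolic manifold of dimension $n\geq2$ with unipotent parabolic elements, and let $A_{1},\dots,A_{k}$ be a system of cusp neighborhoods. The complex-hyperbolic metric on $M\setminus\bigcup A_{i}$ extends to a smooth Riemannian metric of nonpositive sectional curvature on $\oM$ if and only if
\[
\ell(A_{i})>\frac{32\pi}{9}\qquad\text{for every } i.
\]
In that case the extension can be chosen so that $\Sigma$ is flat and totally geodesic and the sectional curvature is negative on $\oM\setminus\Sigma$.
\end{main}

No symmetry of the extension is assumed in the ``only if'' part. The constant $32\pi/9=11.17\ldots$ is the same in all dimensions $n\geq2$. It exceeds the value $2\pi$ suggested by the complex geodesics running into the cusp, because the critical loops are helices rather than vertical circles.

Theorem \ref{B} leaves open what can be gained by also changing the metric outside the cusps. We do not determine the optimal constant for that problem. We do show, in Theorem \ref{D}, that property (1) can fail with meridian lengths arbitrarily close to $6\sqrt3=10.39\ldots$, and that it can fail for covers of order three.

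The paper is arranged as follows. In Section II we write down an explicit model for a closed cusp, find the matching obstruction, and prove Theorem \ref{B}. Section III treats K\"ahler metrics and the canonical bundle, and ends with the proof of Theorem \ref{A}. In Section IV we apply these results to congruence subgroups and construct the examples just mentioned.

\section{Toroidal Compactifications and Cusp Closing}

Throughout this section we divide the complex-hyperbolic metric by $4$, so that its holomorphic sectional curvature becomes $-4$. Meridian lengths will still refer to the original metric.

On the Heisenberg group $N=\setC^{n-1}\times\setR$, with coordinates $(z,\theta)$, consider the left invariant form $\eta=d\theta-\operatorname{Im}\sum\bar z_{j}dz_{j}$. As in \cite{HS}, we work with metrics
\begin{equation}\label{ansatz}
g=dr^{2}+v(r)^{2}\eta^{2}+h(r)^{2}|dz|^{2}.
\end{equation}
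They are invariant under left translations and under the action of $U(n-1)$ on $z$. The complex-hyperbolic metric in horospherical coordinates is the case $v=h^{2}=e^{2r}$, with the center of the horospheres at $r=-\infty$. After a Heisenberg dilation we may assume that the meridian of a given cusp is $\theta\mapsto\theta+2\pi$. A cusp neighborhood $A$ is then the quotient of a set $\{r<r_{1}\}$ by a lattice of $N$, and
\begin{equation}\label{length}
\ell(A)=4\pi v(r_{1}).
\end{equation}
The toroidal compactification fills in the punctured discs $\{z=\mathrm{const}\}$, and $z$ together with $e^{i\theta}\exp(-e^{-2r}/2)$ are smooth coordinates near the added divisor. Thus the closure of $A$ in $\oM$ is the disc bundle associated with the circle bundle $\partial A$, and $\theta$ is the angular coordinate in its fibers.

We begin with the curvature of \eqref{ansatz}. Formulas of this kind are found in \cite{HS} and \cite{Bel}. Put
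\[
\alpha=\frac{v'}{v},\qquad\beta=\frac{h'}{h},\qquad\mu=\frac{v}{h^{2}},\qquad m=\mu(\alpha-\beta),
\]
\[
P=\frac{v''}{v},\qquad Q=\beta^{2}+3\mu^{2},\qquad S=\frac{h''}{h},\qquad T=\alpha\beta-\mu^{2}.
\]
We regard the curvature as the symmetric form $\Rm(E\wedge F,G\wedge H)=\langle R(E,F)H,G\rangle$ on bivectors, so that its diagonal values give the sectional curvatures.

\begin{lemma}\label{criterion}
The sectional curvature of \eqref{ansatz} is nonpositive wherever $P,S,T\geq0$ and
\begin{equation}\label{key}
3|m|\leq\sqrt{PQ}+\sqrt{ST}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=v^{-1}\partial_{\theta}$, and let $X,Y$ be horizontal fields, that is, $h^{-1}$ times the $\eta$-horizontal lifts of constant fields on $\setC^{n-1}$. Let $J$ be multiplication by $i$ on horizontal vectors and set $c=\langle JX,Y\rangle$. Then $[X,Y]=2\mu cU$, and the Koszul formula gives
\begin{gather*}
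\nabla_{X}Y=\mu cU-\beta\langle X,Y\rangle\partial_{r},\qquad
\nabla_{X}U=\nabla_{U}X=-\mu JX,\qquad\nabla_{U}U=-\alpha\partial_{r},\\
\nabla_{X}\partial_{r}=\beta X,\qquad\nabla_{U}\partial_{r}=\alpha U,
\end{gather*}
while $\partial_{r},U,X$ are parallel along the $r$-lines. It follows that the values of $-\Rm$ on $\partial_{r}\wedge U$, $\partial_{r}\wedge Y$, $X\wedge U$ and $X\wedge Y$ are respectively
\[
P,\qquad S|Y|^{2},\qquad T|X|^{2},\qquad\beta^{2}|X\wedge Y|^{2}+3\mu^{2}c^{2},
\]
and that
\[
R(X,Y)\partial_{r}=-2mcU,\qquad R(U,X)\partial_{r}=mJX.
\]
Hence $\Rm(X\wedge Y,\partial_{r}\wedge U)=2mc$ and $\Rm(X\wedge U,\partial_{r}\wedge Y)=mc$. Components with an odd number of horizontal entries vanish, because $z\mapsto-z$ is an isometry. For $E=a\partial_{r}+X$ and $F=bU+Y$ we obtain
\begin{align*}
-\Rm(E\wedge F,E\wedge F)={}&a^{2}b^{2}P+\beta^{2}|X\wedge Y|^{2}+3\mu^{2}c^{2}\\
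&+a^{2}|Y|^{2}S+b^{2}|X|^{2}T-6m\,abc.
\end{align*}
Since $|c|\leq|X\wedge Y|\leq|X||Y|$, the right hand side is at least
\[
2|abc|\bigl(\sqrt{PQ}+\sqrt{ST}-3|m|\bigr)\geq0.
\]
Every plane that projects onto the span of $\partial_{r}$ and $U$ has a basis $E,F$ of this form, and these planes are dense.
\end{proof}

The next proposition provides the model for a closed cusp. It satisfies \eqref{key} with equality. We found it by asking that the helix appearing at the end of this section span a flat totally geodesic disc, but the verification does not use this.

\begin{proposition}\label{model}
There are $r_{0}>0$ and analytic functions $v,h$ on $[-r_{0},r_{0}]$ with the following properties.
\begin{enumerate}
\item $v$ is odd, $v'(0)=1$, and $h$ is even and positive.
\item On $(0,r_{0}]$ we have $v,v',h'>0$, and \eqref{ansatz} has nonpositive curvature.
\item At $r_{0}$ we have $v=h^{2}=8/9$, $\alpha=2$ and $\beta=1$.
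\end{enumerate}
\end{proposition}

\begin{proof}
We use a parameter $y\in[0,\frac12]$ and the polynomials
\begin{align*}
W&=(4-y)(1+5y),& u&=2+2y-5y^{2},\\
\sigma&=12+12y+4y^{2}-5y^{3},&\tau&=12+12y-45y^{2}-5y^{3},
\end{align*}
all of which are positive on $[0,\frac12]$. Define
\begin{equation}\label{solution}
h^{2}=\frac{4(1+y)}{27(1-y)^{2}},\qquad
v^{2}=\frac{16y}{27(1-y)^{2}(4-5y)},\qquad
(y')^{2}=\frac{108\,y(1-y)^{4}}{(1+y)W}.
\end{equation}
More precisely, $y=s^{2}$, where $s(r)$ solves
\[
s'=\sqrt{27}\,(1-s^{2})^{2}\bigl((1+s^{2})W(s^{2})\bigr)^{-1/2},\qquad s(0)=0.
\]
The function $s$ is odd, analytic and increasing, and it reaches $1/\sqrt2$ at a finite time $r_{0}$. We take $h>0$, and we give $v$ the sign of $s$. Then $v$ is odd and $h$ is even. Differentiating \eqref{solution} we get, for $r>0$,
\[
\alpha=\frac{u\,y'}{y(1-y)(4-5y)},\qquad
\beta=\frac{(3+y)\,y'}{2(1-y)(1+y)},\qquad
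\mu^{2}=\frac{27y(1-y)^{2}}{(1+y)^{2}(4-5y)},
\]
\[
(v')^{2}=\frac{64u^{2}}{(1+y)(4-5y)^{3}W},\qquad
(h')^{2}=\frac{4y(3+y)^{2}}{(1+y)^{2}W}.
\]
In particular $v'(0)=1$, and $v',h'>0$ on $(0,r_{0}]$. At $y=\frac12$ we have $y'=\frac37$, and (3) follows.

It remains to check the hypotheses of Lemma \ref{criterion}. The identities
\begin{gather*}
(3+y)^{2}(4-5y)+3(1+y)W=4\sigma,\qquad 2u(3+y)-yW=\tau,\\
2u(1+y)-y(3+y)(4-5y)=(1-y)(4+5y^{2})
\end{gather*}
give, in this order,
\begin{gather*}
Q=\frac{108\,y(1-y)^{2}\sigma}{(1+y)^{3}(4-5y)W},\qquad
T=\frac{27(1-y)^{2}\tau}{(1+y)^{2}(4-5y)W},\\
\alpha-\beta=\frac{(4+5y^{2})\,y'}{2y(1+y)(4-5y)}.
\end{gather*}
Next, $P=d(v')^{2}/d(v^{2})$ and $S=d(h')^{2}/d(h^{2})$. We have
\begin{align*}
\frac{d}{dy}\log(v')^{2}&=\frac{50\,y(1-y)\sigma}{u(1+y)(4-5y)W},&
\frac{d(v^{2})}{dy}&=\frac{32u}{27(1-y)^{3}(4-5y)^{2}},\\
\frac{d}{dy}\log(h')^{2}&=\frac{(1-y)\tau}{y(1+y)(3+y)W},&
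\frac{d(h^{2})}{dy}&=\frac{4(3+y)}{27(1-y)^{3}},
\end{align*}
and therefore
\[
P=\frac{2700\,y(1-y)^{4}\sigma}{(1+y)^{2}(4-5y)^{2}W^{2}},\qquad
S=\frac{27(1-y)^{4}\tau}{(1+y)^{3}W^{2}}.
\]
Thus $P,S,T>0$ on $(0,r_{0}]$. With $\Omega=27(1-y)^{3}\bigl((1+y)^{5}(4-5y)^{3}W^{3}\bigr)^{-1/2}$, the formulas above give
\[
\sqrt{PQ}=20y\sigma\,\Omega,\qquad\sqrt{ST}=(4-5y)\tau\,\Omega,\qquad m=(4+5y^{2})W\,\Omega.
\]
Finally,
\[
20y\sigma+(4-5y)\tau=48+228y+285y^{3}-75y^{4}=3(4+5y^{2})W,
\]
so that \eqref{key} is an equality.
\end{proof}

\begin{proposition}\label{closing}
Let $A$ be a cusp neighborhood with $\ell(A)>32\pi/9$. The closure of $A$ in $\oM$ has a smooth metric of nonpositive curvature that is complex-hyperbolic near $\partial A$ and negatively curved away from $\Sigma$, and for which the boundary component is flat and totally geodesic.
\end{proposition}

\begin{proof}
Extend the functions of Proposition \ref{model} by
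\[
v=h^{2}=\tfrac89e^{2(r-r_{0})},\qquad r_{0}\leq r\leq r_{1},
\]
where $r_{1}$ is determined by $4\pi v(r_{1})=\ell(A)$. The hypothesis says exactly that $r_{1}>r_{0}$. By (3), the extended functions are of class $C^{1}$. The metric \eqref{ansatz} descends to $\partial A\times(0,r_{1}]$, and by \eqref{length} its part $r\geq r_{0}$ is isometric to a collar of $\partial A$ in $A$.

The metric extends smoothly to the disc bundle. Indeed, in terms of the fiber coordinate $w=re^{i\theta}$, the form $r^{2}\eta$ and the tensor $dr^{2}+r^{2}\eta^{2}$ are smooth, and by (1) so are the functions $h^{2}$ and $(v^{2}-r^{2})/r^{4}$. At $w=0$ the metric equals $|dw|^{2}+h(0)^{2}|dz|^{2}$. A radial reparametrization identifies this disc bundle with the closure of $A$ in $\oM$, compatibly with the isometry of the collars.

We now remove the jump of the second derivatives at $r_{0}$. Fix $r_{2}\in(r_{0},r_{1})$ and a compact interval $I\subset(0,r_{2})$ with $r_{0}$ in its interior. Let $\chi$ be a cutoff function supported in $I$ and equal to $1$ near $r_{0}$. Let $\rho_{\delta}$ be a nonnegative mollifier supported in $[-\delta,\delta]$. Put $v_{\delta}=v+\chi(\rho_{\delta}*v-v)$, define $h_{\delta}$ in the same way, and call $g_{\delta}$ the resulting smooth metric.

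We claim that the sectional curvatures of $g_{\delta}$ over $I$ are at most $o(1)$ as $\delta\to0$. Away from $r_{0}$ this holds because the convergence is smooth. In the orthonormal frames used in Lemma \ref{criterion}, the components of the curvature are affine functions of $(v'',h'')$ whose coefficients depend smoothly on $(v,h,v',h')$. Near $r_{0}$, the pair $(v_{\delta}'',h_{\delta}'')(r)$ is an average of the bounded values $(v'',h'')(t)$ with $|t-r|\leq\delta$. Moreover, the $1$-jet of $(v_{\delta},h_{\delta})$ at $r$ differs by $O(\delta)$ from that of $(v,h)$ at any such $t$. So, up to an error $O(\delta)$, the curvature tensor of $g_{\delta}$ is an average of tensors with nonpositive sectional curvature. This proves the claim.

Finally, let $\varphi(r)$ be a smooth function that equals $r^{2}/2$ on $[0,r_{2}]$ and is constant near $r_{1}$. For small $\epsilon>0$ set
\[
\tilde g=g_{\delta}-\epsilon\,d\varphi^{2}.
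\]
This is the metric induced on the graph of $\sqrt\epsilon\,\varphi$ in the Lorentzian product $g_{\delta}-dt^{2}$. By the Gauss equation,
\[
\tilde\Rm(E\wedge F,E\wedge F)=\Rm_{\delta}(E\wedge F,E\wedge F)
-\epsilon\,\frac{H(E,E)H(F,F)-H(E,F)^{2}}{1-\epsilon(\varphi')^{2}},
\]
where $H=\Hess\varphi$. On $(0,r_{2}]$ the eigenvalues of $H$ are $1$, $rv_{\delta}'/v_{\delta}$ and $rh_{\delta}'/h_{\delta}$. For small $\delta$ they are positive, and over $I$ they are bounded below independently of $\delta$. On $[r_{2},r_{1}]$ the metric $g_{\delta}$ is complex-hyperbolic, so we can fix $\epsilon$, independently of $\delta$, such that $\tilde g$ is negatively curved there. If $\delta$ is then small enough, $\tilde g$ is negatively curved for all $r>0$. By continuity its curvature is nonpositive at $r=0$. The zero section is flat, and it is totally geodesic because it is the fixed set of the rotations in $\theta$.
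\end{proof}

The converse rests on Fenchel's inequality in Hadamard manifolds, for which see \cite{BrH}. We include a short proof of the strict form that we need.

\begin{lemma}\label{fenchel}
Let $c$ be a smooth closed curve of length $L$, with geodesic curvature at most $\kappa$, in a complete simply connected manifold of nonpositive curvature. If the sectional curvatures are negative at the points of $c$, then $\kappa L>2\pi$.
\end{lemma}

\begin{proof}
Parametrize $c$ by arc length, and let $o$ be a point minimizing $\int d(o,c(t))^{2}dt$. Then $\int\exp_{o}^{-1}c(t)\,dt=0$. Since $\exp_{o}^{-1}$ is $1$-Lipschitz, Wirtinger's inequality shows that $\rho=d(o,\cdot)$ satisfies $\int_{c}\rho^{2}\leq L^{3}/4\pi^{2}$. Hence $\int_{c}\rho\leq L^{2}/2\pi$.

By Hessian comparison, $\Hess(\rho^{2}/2)(c',c')\geq1$. The inequality is strict at a point of $c$ farthest from $o$, because there $c'$ is orthogonal to $\nabla\rho$ and the curvature is negative. Therefore
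\[
0=\int\frac{d^{2}}{dt^{2}}\frac{\rho(c(t))^{2}}{2}\,dt>L-\kappa\int_{c}\rho\geq L-\frac{\kappa L^{2}}{2\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If all the meridian lengths exceed $32\pi/9$, we apply Proposition \ref{closing} to each cusp.

Conversely, suppose that a nonpositively curved extension exists and that $\ell(A)\leq32\pi/9$ for some $A=A_{i}$. By \eqref{length}, $v\leq8/9$ on $\partial A$. Consider the Killing field $\xi$ of the complex-hyperbolic metric whose flow is
\[
(r,z,\theta)\longmapsto(r,e^{it}z,\theta+t).
\]
An orbit of $\xi$ in the horosphere over $\partial A$ is a helix. After time $2\pi$ it has moved by the meridian, so it projects to a closed curve $c$ in $\partial A$. This curve is contractible in the closure of $A$ in $\oM$, hence it lifts to a closed curve in the universal cover of $\oM$. The extension agrees with the complex-hyperbolic metric to infinite order along $\partial A$. We may therefore compute the geodesic curvature of $c$ in the latter metric, and Lemma \ref{fenchel} applies.

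Put $f=|\xi|$. Since $\nabla_{\xi}\xi=-f\nabla f$, the curve $c$ has length $2\pi f$ and constant geodesic curvature $|\nabla f|/f$. So Lemma \ref{fenchel} says that $|\nabla f|>1$ at every point of the horosphere. Now $\eta(\xi)=1-|z|^{2}$ and $h^{2}=v$. In terms of $a=v(1-|z|^{2})$ and $b=v|z|^{2}$ we have
\[
f^{2}=a^{2}+b,\qquad f\,\partial_{r}f=2a^{2}+b,\qquad
\frac{f}{h}\,\frac{\partial f}{\partial|z|}=\sqrt b\,(1-2a),
\]
and thus
\[
f^{2}\bigl(|\nabla f|^{2}-1\bigr)=(2a^{2}+b)^{2}+b(1-2a)^{2}-a^{2}-b.
\]
If $v\leq\frac13$, take $z=0$, where $|\nabla f|=2v<1$. If $\frac13\leq v\leq\frac89$, choose $z$ so that $a=\frac13$. Then $b=v-\frac13$ lies in $[0,\frac59]$, and
\[
f^{2}\bigl(|\nabla f|^{2}-1\bigr)=\bigl(b-\tfrac59\bigr)\bigl(b+\tfrac19\bigr)\leq0.
\]
In both cases we have a contradiction.
\end{proof}

\section{K\"ahler Metrics and the Canonical Bundle}

The arguments of \cite{DiC} and \cite{Sarem} concern K\"ahler metrics for which $\Sigma$ is a complex submanifold. To reach the homotopy type we replace $\Sigma$ with a flat torus, which need not be complex. The test plane used in the next proof is the one of Mostow and Siu \cite{MS}, as in \cite[\S3]{DiC}.

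\begin{lemma}\label{normal}
Let $F$ be a connected, flat, totally geodesic submanifold of real codimension two in a K\"ahler manifold of nonpositive sectional curvature. Then the normal bundle $\nu$ of $F$ is flat.
\end{lemma}

\begin{proof}
Let $J$ be the complex structure. The map $\nu\to TF$ that sends $e$ to the tangential part of $Je$ is parallel. Its kernel $\nu\cap J\nu$ is $J$-invariant, so it has rank $0$ or $2$. In the first case $\nu$ is isomorphic to a parallel subbundle of $TF$, hence flat.

In the second case $F$ is a complex submanifold. Let $x$ be tangent to $F$, let $e$ be a unit normal vector, and put $E=x+te$, $E'=Jx-tJe$. We have $\Rm(e\wedge Jx,\cdot)=\Rm(x\wedge Je,\cdot)$ by the K\"ahler identities, and $\Rm(x\wedge Jx,x\wedge Jx)=0$ by flatness. Hence
\[
0\geq\Rm(E\wedge E',E\wedge E')=-2t^{2}\Rm(x\wedge Jx,e\wedge Je)+t^{4}\Rm(e\wedge Je,e\wedge Je).
\]
Letting $t\to0$ we get $\Rm(x\wedge Jx,e\wedge Je)\geq0$. On the other hand, the Bianchi identity gives
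\[
\Rm(x\wedge Jx,e\wedge Je)=\Rm(x\wedge e,x\wedge e)+\Rm(x\wedge Je,x\wedge Je)\leq0.
\]
So the $(1,1)$-form $\Rm(\cdot,e\wedge Je)$ on $F$ vanishes on every complex line, and is therefore zero. Since $F$ is totally geodesic, this form is, up to sign, the curvature of $\nu$.
\end{proof}

\begin{main}\label{C}
Let $M$ be a noncompact finite-volume complex-hyperbolic manifold of dimension $n\geq2$ with unipotent parabolic elements. Then $\oM$ is not homotopy equivalent to a compact K\"ahler manifold of nonpositive sectional curvature.
\end{main}

\begin{proof}
Suppose that $\oM$ is homotopy equivalent to such a manifold $Y$. Then $Y$ has real dimension $2n$, and $\oM$ is aspherical with torsion-free fundamental group. Let $\Sigma_{1}$ be a component of $\Sigma$, and let $G\cong\setZ^{q}$ be the image of $\pi_{1}(\Sigma_{1})$ in $\pi_{1}(\oM)$. Up to homotopy, the inclusion of $\Sigma_{1}$ factors through a $q$-dimensional torus. Since $\oM$ is projective, the real homology class of $\Sigma_{1}$ is nonzero, and so $q=2n-2$.

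Let $\oM_{G}$ and $Y_{G}$ be the covering spaces with fundamental group $G$. The homotopy equivalence lifts to a proper homotopy equivalence between them. We compare the natural maps $H^{2}_{c}\to H^{2}$, with real coefficients, of these two spaces.

The divisor $\Sigma_{1}$ lifts to a compact submanifold of $\oM_{G}$. Its Thom class has compact support and restricts on $\Sigma_{1}$ to the first Chern class of the normal bundle, which is nonzero. Thus the map is nonzero for $\oM_{G}$.

By the flat torus theorem \cite[II.7.1]{BH}, $G$ acts cocompactly by translations on a flat of dimension $2n-2$ in the universal cover of $Y$. The quotient is a totally geodesic flat torus $F\subset Y_{G}$, and the normal exponential map identifies $Y_{G}$ with the oriented plane bundle $\nu$ over $F$. Hence $H^{2}_{c}(Y_{G})$ is spanned by the Thom class of $\nu$, whose image in $H^{2}(Y_{G})=H^{2}(F)$ is the Euler class. This class vanishes by Lemma \ref{normal}. So the map is zero for $Y_{G}$, a contradiction.
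\end{proof}

For the canonical bundle we quote the following result from \cite[\S3]{BT}.

\begin{others}[Bakker--Tsimerman]\label{BTthm}
Let $M$ be as in Theorem \ref{C}, and suppose that it has a system of cusp neighborhoods with all meridian lengths at least $d$. Then $K_{\oM}+(1-\lambda)\Sigma$ is ample for $0<\lambda<(n+1)d/4\pi$.
\end{others}

\begin{corollary}\label{long}
If $M$ has a system of cusp neighborhoods with all meridian lengths greater than $32\pi/9$, then $\oM$ has properties (1), (2) and (3) of Theorem \ref{A}.
\end{corollary}

\begin{proof}
Properties (1) and (3) follow from Theorems \ref{B} and \ref{C}. For $d=32\pi/9$ we have $(n+1)d/4\pi\geq8/3$, so we may take $\lambda=1$ in Theorem \ref{BTthm}.
\end{proof}

It remains to produce large cusp neighborhoods. Let $x\neq x'$ be parabolic fixed points of a torsion-free lattice $\Gamma$. Represent their meridians by unipotent matrices $\ga,\ga'\in U(1,n)$, and set
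\[
\Delta(x,x')=\bigl|\tr\bigl((\ga-1)(\ga'-1)\bigr)\bigr|.
\]
Parts (1) and (2) of the next lemma are a standard form of Shimizu's lemma, compare \cite{Parker,BT}.

\begin{lemma}\label{shimizu}
With this notation, the following hold.
\begin{enumerate}
\item If $\Delta(x,x')>\ell^{2}$ for all $x\neq x'$, then $\CH^{n}/\Gamma$ has a system of cusp neighborhoods with all meridian lengths equal to $\ell$.
\item We always have $\Delta(x,x')\geq4$.
\item If $\Gamma$ is arithmetic with unipotent parabolic elements, then $\Delta(x,x')\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isotropic lines $x,x'$ span a plane of signature $(1,1)$. Both $\ga$ and $\ga'$ are the identity on its orthogonal complement, and on the plane itself they are given in a suitable basis by
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad a,b\in\setR\setminus\{0\}.
\]
Thus $\Delta(x,x')=|ab|$. The complex geodesic through $x$ and $x'$ is an upper half-plane of curvature $-1$, with $x=\infty$ and $x'=0$. The closed horoballs at $x$ and $x'$ of meridian length $\ell$ meet it in the set $\{\operatorname{Im}\zeta\geq|a|/\ell\}$ and in a disc of diameter $\ell/|b|$ tangent to the real axis at $0$. Two horoballs meet if and only if they meet on the geodesic joining their centers. So these two are disjoint exactly when $\ell^{2}<|ab|$. The family of all such horoballs is $\Gamma$-invariant, and (1) follows.

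Replacing $\ga'$ with its inverse if necessary, we may assume that the trace of $\ga\ga'$ on the plane is $2-\Delta$. If $\Delta<4$, then $\ga\ga'$ is a nontrivial elliptic element. This is impossible in a discrete torsion-free group, which proves (2).

If $\Delta=4$, then $\ga\ga'$ has a Jordan block with eigenvalue $-1$. It also has the eigenvalue $1$, because $n\geq2$. It is then parabolic but not unipotent, so $\Delta>4$ under the assumptions of (3). A nonuniform arithmetic lattice preserves a $\setZ$-lattice in the Lie algebra of $\PU(1,n)$, see \cite[Chapter 5]{Morris}. Hence $\tr\Ad g=|\tr g|^{2}-1$ is an integer for every $g\in U(1,n)$ representing an element of $\Gamma$. Taking $g=\ga(\ga')^{\pm1}$, we find that both numbers $(n+1\mp\Delta)^{2}$ are integers. Their difference shows that $\Delta$ is rational, and then $\Delta$ is an integer. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
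The groups $\Gamma$ and $\Gamma'$ have the same parabolic fixed points. Every meridian of $\Gamma$ is conjugate to some $\ga_{i}^{\pm1}$, and $\Gamma'$ is normal. So each meridian of $\Gamma'$ is the $j$-th power of a meridian of $\Gamma$ for some $j\geq6$. Passing to the $j$-th and $j'$-th powers multiplies $\Delta$ by $jj'$. By Lemma \ref{shimizu}, all the numbers $\Delta$ for $\Gamma'$ are at least $36\cdot4=144$. In the arithmetic case we have $j\geq5$, and they are at least $25\cdot5=125$. Since
\[
(32\pi/9)^{2}=124.77\ldots<125,
\]
the theorem follows from Lemma \ref{shimizu}(1) and Corollary \ref{long}.
\end{proof}

Normality was used only to control the meridians. The same proof applies to any subgroup of finite index, with unipotent parabolic elements, that contains no conjugate of an element of $\mathcal{F}'$.

\section{Examples}

Let $\mathcal{O}$ be the ring of integers of an imaginary quadratic field $K$, and let $\Lambda$ be a Hermitian $\mathcal{O}$-lattice of rank $n+1$ whose form has exactly one negative direction. For an ideal $\fa\subset\mathcal{O}$ of norm $N(\fa)$, put
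\[
\Gamma(\fa)=\{g\in U(\Lambda)\ :\ (g-1)\Lambda\subset\fa\Lambda\}.
\]

\begin{proposition}\label{congruence}
If $N(\fa)>4$, then $\Gamma(\fa)$ embeds in $\PU(1,n)$ as a nonuniform torsion-free lattice with unipotent parabolic elements, and $\Delta(x,x')\geq N(\fa)$ for all $x\neq x'$. In particular, if $N(\fa)\geq125$, then $\overline{\CH^{n}/\Gamma(\fa)}$ has properties (1), (2) and (3) of Theorem \ref{A}.
\end{proposition}

\begin{proof}
The form is isotropic over $K$ because $n\geq2$, so the image of $\Gamma(\fa)$ is a nonuniform lattice. Suppose that $g\in\Gamma(\fa)$ is not loxodromic. Then its eigenvalues have absolute value one. They are algebraic integers whose conjugates are eigenvalues of $g$ or of $\bar g$, so by Kronecker's theorem they are roots of unity. If $\zeta\neq1$ were one of them, then $\zeta-1$ would be divisible by $\fa$ in $L=K(\zeta)$, and we would get
\[
N(\fa)^{[L:K]}\leq|N_{L/\setQ}(\zeta-1)|\leq4^{[L:K]}.
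\]
This is impossible, so $g$ is unipotent, and the first assertion follows. For two meridians, $\tr((\ga-1)(\ga'-1))$ is a nonzero element of $\fa^{2}$, so its absolute value is at least $N(\fa)$. Lemma \ref{shimizu}(1) and Corollary \ref{long} complete the proof.
\end{proof}

We now show that property (1) fails for an ideal of norm $108$.

\begin{main}\label{D}
For every $n\geq2$ there are nonuniform torsion-free arithmetic lattices $\Gamma'\lhd\Gamma$ in $\PU(1,n)$, with unipotent parabolic elements, such that $M=\CH^{n}/\Gamma'$ has the following properties.
\begin{enumerate}
\item The meridians of $\Gamma'$ are the cubes of the meridians of $\Gamma$.
\item For every $\ell<6\sqrt3$, the manifold $M$ has a system of cusp neighborhoods with all meridian lengths equal to $\ell$.
\item No metric of nonpositive sectional curvature on $\oM$ has negative sectional curvature on $\oM\setminus\Sigma$.
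\end{enumerate}
\end{main}

\begin{proof}
Let $\omega=e^{2\pi i/3}$, $\mathcal{O}=\setZ[\omega]$ and $\vartheta=\omega-\omega^{2}=\sqrt{-3}$. Equip $\Lambda=\mathcal{O}^{n+1}$ with the unimodular form
\[
\langle x,y\rangle=x_{1}\bar y_{3}+x_{2}\bar y_{2}+x_{3}\bar y_{1}+\sum_{j\geq4}x_{j}\bar y_{j}.
\]
Set $\Gamma=\Gamma(2\vartheta)$ and $\Gamma'=\Gamma(6\vartheta)$. The two ideals have norms $12$ and $108$, so Proposition \ref{congruence} applies to both groups. Together with Lemma \ref{shimizu}(1), it gives (2).

Every parabolic fixed point is spanned by a primitive isotropic vector $e\in\Lambda$. The vertical translations at this point are the maps
\[
x\mapsto x+t\vartheta\langle x,e\rangle e,\qquad t\in\setR.
\]
Since $\Lambda$ is unimodular, such a map lies in $\Gamma$ exactly when $t\in2\setZ$, and in $\Gamma'$ exactly when $t\in6\setZ$. This proves (1).

For (3) we map a torus into $\oM$. The matrices
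\[
\iota=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}1&1&\omega\\0&-\omega&\omega\\0&0&1\end{pmatrix}
\]
preserve the form on $\mathcal{O}^{3}$. They differ by a sign in the middle row from two of the generators used by Falbel and Parker in \cite{FP2}; for representations of the modular group of this kind see \cite{FP1}. The characteristic polynomial of $\iota\Pi$ is $X^{3}-\omega$, and a direct computation gives
\[
\iota^{2}=1,\qquad(\iota\Pi)^{3}=\omega,\qquad\Pi^{6}x=x+6\vartheta\langle x,e_{1}\rangle e_{1}.
\]
Write $\PSL_{2}(\setZ)=\langle s,p\mid s^{2}=(sp)^{3}=1\rangle$, where $p$ is the translation by $1$. Then $s\mapsto\iota$, $p\mapsto\Pi$ defines a homomorphism to the projective unitary group of $\mathcal{O}^{3}$. Let $G$ be the intersection of the commutator subgroup of $\PSL_{2}(\setZ)$ with the preimage of the congruence subgroup of level $6\vartheta$. It is a normal subgroup of finite index and it contains $p^{6}$. The commutator subgroup uniformizes a once-punctured torus whose puncture is represented by $p^{6}$. The covering defined by $G$ is therefore unramified over the puncture. Hence $G$ is the fundamental group of a torus $\mathbb{T}$ with finitely many punctures, and the positively oriented loops around them are represented by conjugates of $p^{6}$ in $\PSL_{2}(\setZ)$.

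The congruence subgroup of level $6\vartheta$ for $\mathcal{O}^{3}$ embeds in its projective group. Extending its matrices by the identity, we obtain a homomorphism $G\to\Gamma'$, and so a map from the punctured torus to the aspherical manifold $M$. Each loop around a puncture goes to a meridian $x\mapsto x+6\vartheta\langle x,e\rangle e$, always with the same coefficient $6\vartheta$. After a homotopy, we can fill in the punctures with normal discs to $\Sigma$. This gives a map $\phi:\mathbb{T}\to\oM$ which meets $\Sigma$ transversally, and all the intersection points have the same sign. The punctures represented by $p^{6}$ and $sp^{6}s$ go to the cusps spanned by $e_{1}$ and $e_{3}$. These cusps are inequivalent under $\Gamma'$, as one sees by reducing modulo $6\vartheta$. Thus $\phi_{*}[\mathbb{T}]$ has nonzero intersection number with at least two components of $\Sigma$.

Suppose now that $\oM$ has a metric as in (3). Then $\oM$ is aspherical and its fundamental group is torsion-free. Since $\phi_{*}[\mathbb{T}]\neq0$, the image of $\pi_{1}(\mathbb{T})$ has rank two. By the flat torus theorem, $\phi$ is homotopic to a totally geodesic immersion of a flat torus. The image of this immersion must lie in $\Sigma$, and so in a single component of $\Sigma$. Its intersection number with every other component is then zero, a contradiction.
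\end{proof}

Let $\ell_{*}$ be the infimum of the numbers $\ell$ such that property (1) of Theorem \ref{A} holds whenever there is a system of cusp neighborhoods with all meridian lengths at least $\ell$. Theorems \ref{B} and \ref{D} give, in each dimension $n\geq2$,
\[
6\sqrt3\leq\ell_{*}\leq\frac{32\pi}{9}.
\]
These two numbers play the roles of $6$ and $2\pi$ in the theory of real hyperbolic Dehn filling, see \cite{Agol,Lackenby}. We do not know whether $\ell_{*}=6\sqrt3$. Theorem \ref{D} also shows that the exponents $j\leq2$ do not suffice in Theorem \ref{A}. Whether order four is enough, or order five for nonarithmetic lattices, remains open. Since $4\sqrt5$ and $5\cdot2$ are both smaller than $6\sqrt3$, neither could follow from Lemma \ref{shimizu} and a better value of $\ell_{*}$ alone.

\end{document}
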